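\documentclass[reqno, 11pt]{amsart}

\usepackage[letterpaper,hmargin=1in,vmargin=1.2in]{geometry}
\usepackage{amsmath, amssymb, amsthm, url}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator \re {Re}
\DeclareMathOperator \im {Im}

\newtheorem*{lem}{Lemma}
\newtheorem{thm}{Theorem}

\begin{document}

\title{A short proof of semiclassical resolvent bounds on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the resolvent estimates of Datchev and Shapiro for a one dimensional semiclassical Schr\"odinger operator with integrable potential. Two integrations of the equation and Gronwall's inequality give a pointwise bound, from which each of their estimates follows by Cauchy--Schwarz. The constants are smaller, and the imaginary part of the energy may be arbitrarily large.
\end{abstract}

\maketitle

\section{Introduction}

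This note concerns the resolvent of
\[
 P = -h^2 \partial_x^2 + V
\]
on $L^2(\mathbb R)$, for $h>0$ and a real-valued integrable potential $V$. Its purpose is to give a simple proof of the following bound.

\begin{thm}\label{t:exp}
Suppose that $|V| \le m \in L^1(\mathbb R)$ and $E,\ \varepsilon,\ h>0$. Then
\begin{equation}\label{e:exp}
 \|m^{1/2} (P - E-i\varepsilon)^{-1} m^{1/2}\|_{L^2(\mathbb R) \to L^2(\mathbb R)} \le Me^{M} \le e^{2M}, \qquad \textrm{where } M = \frac{\int m}{hE^{1/2}}.
\end{equation}
\end{thm}

The bound by $e^{2M}$, under the additional hypothesis $E \ge 2\varepsilon$, is the main theorem of Datchev and Shapiro \cite[Theorem 1]{ds}. Exponential bounds of this kind originate with Burq \cite{b1,b2}, who treated smooth coefficients in any dimension. An elementary proof for Lipschitz potentials is in \cite{d}, and examples in which the growth in $1/h$ really is exponential are in \cite{ddz}.

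The proof in \cite{ds} adapts the energy method of Cardoso and Vodev \cite{cv}. One constructs a weight $w$ from $m$, differentiates $w(|hu'|^2 + E|u|^2)$, and absorbs the errors into the positive terms. Most of the effort goes into the error $\varepsilon \int |wuu'|$, which calls for a separate weighted estimate of $u'$, and into balancing the constants. The later extensions to coefficients of bounded variation \cite{ds2}, to measure potentials \cite{ls1}, and to magnetic potentials \cite{ls2} also rest on a weighted energy, and they meet the same error term.

Here we use no energy, construct no weight, and absorb no errors. We start instead from the identity
\begin{equation}\label{e:id}
 (\re \lambda) |u|^2 = \im \big( (u' + i \lambda u) \bar u \big) - \im (u' \bar u),
\end{equation}
where $\lambda$ is the complex frequency $(E+i\varepsilon)^{1/2}/h$. The right-moving part $u'+i\lambda u$ of the solution is bounded by integrating from $-\infty$, and the flux $\im (u'\bar u)$ is bounded below by integrating from $+\infty$. In both integrations the contribution of $\varepsilon$ has the favorable sign and is discarded. What remains is an integral inequality for $|u|$ alone, in which $V$ is integrated only over $(-\infty,x)$, so that Gronwall's inequality applies.

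Each of these ingredients is classical, and our contribution is only the way they are combined. Integrating from infinity and applying Gronwall's inequality, or iterating, is the usual way to estimate Jost solutions; see \cite[Chapters 4 and 5]{y}. Growth estimates are paired with the flux in lower bounds for resonance widths; see Harrell \cite{h} and \cite[\S2.8]{dz}. The flux identity is also used in \cite[\S2]{ds}, integrated over the whole line.

The same argument gives the better bound which holds outside the support of $V$.

\begin{thm}\label{t:ext}
Suppose that $V \in L^1(\mathbb R)$ vanishes outside $[-R,R]$ and $E,\ \varepsilon,\ \delta,\ h>0$. Then
\begin{equation}\label{e:ext}
 \|{\bf 1}_{|x|>R}(1 + |x|)^{- \frac {1 + \delta}2}(P - E-i\varepsilon)^{-1}(1+|x|)^{- \frac {1 + \delta}2}{\bf 1}_{|x|>R}\|_{L^2(\mathbb R) \to L^2(\mathbb R)} \le \frac{2}{\delta (1+R)^{\delta} hE^{1/2}}.
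\end{equation}
\end{thm}

For $E \ge 2\varepsilon$, and with $8$ in place of $2$, this is \cite[Theorem 2]{ds}. In the limiting case $\varepsilon = 0$, the constant $2$ is obtained in \cite[\S3]{ds} by bounding the resolvent kernel outside $[-R,R]$ with Wronskians, and the authors ask whether the exponential bound can be reached along similar lines. That computation is the closest precedent for our proof: the flux is a constant multiple of the Wronskian of $\bar u$ and $u$, and Theorem \ref{t:pt} below amounts to a bound on the kernel on all of $\mathbb R^2$.

Theorems \ref{t:exp} and \ref{t:ext} are proved in \S\ref{s:pt}. In \S\ref{s:w}, which is not needed for either of them, we recover the more general weighted estimate \cite[Theorem 3]{ds}. From now on all function spaces, and all integrals without limits, are over $\mathbb R$.

\section{Pointwise resolvent estimates}\label{s:pt}

Both theorems come from a pointwise bound, which we state in terms of
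\[
 \varphi(x) = \frac 1 {hE^{1/2}} \min \left( \int_{-\infty}^x |V|, \ \int_x^\infty |V| \right).
\]

\begin{thm}\label{t:pt}
Suppose that $V \in L^1$, $f \in L^1 \cap L^2$, and $E,\ \varepsilon,\ h>0$. Then $u = (P-E-i\varepsilon)^{-1} f$ obeys
\begin{equation}\label{e:pt}
 |u(x)| \le \frac{e^{\varphi(x)}}{hE^{1/2}} \int e^{\varphi} |f|, \qquad \textrm{for all } x \in \mathbb R.
\end{equation}
\end{thm}

We first recall why the resolvent exists. This is the standard construction by quadratic forms, as used for instance in \cite[\S3]{ls1}.

\begin{lem}
The operator $P$ is self-adjoint on $\mathcal D = \{u \in H^1 \colon Pu \in L^2\}$. If $u \in \mathcal D$, then $u$ and $u'$ are locally absolutely continuous and tend to $0$ at $\pm \infty$.
\end{lem}

In particular $u$ and $u'$ are bounded, so $\mathcal D$ is the same domain as in \cite{ds}.

\begin{proof}[Proof of Lemma]
For $u \in H^1$ we have $\|u\|_{L^\infty}^2 \le \|u\|_{L^2}\|u'\|_{L^2}$, and hence
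\[
 \int |V||u|^2 \le \tfrac 12 h^2 \|u'\|_{L^2}^2 + \tfrac 12 h^{-2}\|V\|_{L^1}^2 \|u\|_{L^2}^2.
\]
Thus the symmetric form $Q(u,v) = \int (h^2 u' \bar v' + Vu\bar v)$ on $H^1$ is closed and bounded below, with core $C_c^\infty$. The representation theorem \cite[Chapter VI, Theorems 2.1 and 2.6]{k} says that for such a form the pairs $(u,g) \in H^1 \times L^2$ with $Q(u,v) = \int g \bar v$ for all $v$ in the core make up the graph of a self-adjoint operator. That operator is $P$ with domain $\mathcal D$. If $u \in \mathcal D$, then $u' \in L^2$ and $u'' \in L^1 + L^2$. So $u$ and $u'$ are locally absolutely continuous and uniformly continuous, and being in $L^2$ they tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pt}]
Substituting $x = hE^{-1/2}y$ and dividing the equation by $E$ reduces us to the case $h=E=1$. Then
\[
 u'' + \lambda^2 u = Vu - f, \qquad \textrm{where } \lambda^2 = 1 + i \varepsilon, \quad \re \lambda \ge 1, \quad \im \lambda > 0.
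\]
We may assume that $f \ne 0$ and, after multiplying $f$ and $u$ by a constant $t>0$, that
\begin{equation}\label{e:norm}
 \int |f| \max(1,|u|) = 1.
\end{equation}
Indeed, $\int |tf| \max(1,|tu|)$ increases continuously from $0$ to $\infty$ with $t$.

By the equation, and because $V$ is real,
\[
 \big(e^{-i\lambda x}(u' + i \lambda u)\big)' = e^{-i\lambda x}(Vu - f), \qquad \big(\im (u' \bar u)\big)' = - \varepsilon |u|^2 - \im (f \bar u) \le |fu|.
\]
Integrate the first over $(-\infty,x)$, noting that $|e^{-i\lambda x}|$ is increasing, and the second over $(x,\infty)$. By the Lemma there are no terms at infinity, so
\[
 |u'(x) + i \lambda u(x)| \le \int_{-\infty}^x \big(|Vu| + |f|\big), \qquad - \im (u' \bar u)(x) \le \int_x^\infty |fu|.
\]
Inserting these into \eqref{e:id} gives
\begin{equation}\label{e:key}
 |u(x)|^2 \le |u(x)| \int_{-\infty}^x \big(|Vu| + |f|\big) + \int_x^\infty |fu|.
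\end{equation}
It follows that
\[
 |u(x)| \le G(x) := 1 + \int_{-\infty}^x |Vu|.
\]
This is trivial if $|u(x)| \le 1$, and otherwise we divide \eqref{e:key} by $|u(x)|$ and use \eqref{e:norm}. Now Gronwall's argument applies: we have $(\log G)' \le |V|$ and $G(-\infty) = 1$, so $|u(x)| \le \exp \int_{-\infty}^x |V|$. The reflection $x \mapsto -x$ preserves \eqref{e:norm}, so also $|u(x)| \le \exp \int_x^\infty |V|$.

Hence $|u| \le e^\varphi$, and then \eqref{e:norm} gives $1 \le \int e^\varphi |f|$. The product of these two inequalities is \eqref{e:pt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exp}]
Let $0 \le \rho \in L^1$. For $v \in L^2 \cap L^\infty$, the function $f = \rho^{1/2} v$ is in $L^1 \cap L^2$, and $\int e^\varphi |f| \le (\int \rho e^{2\varphi})^{1/2} \|v\|_{L^2}$ by Cauchy--Schwarz. Multiply \eqref{e:pt} by $\rho^{1/2}$ and take the $L^2$ norm. Since such $v$ are dense in $L^2$, we get
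\begin{equation}\label{e:rho}
 \|\rho^{1/2}(P-E-i\varepsilon)^{-1}\rho^{1/2}\|_{L^2 \to L^2} \le \frac 1 {hE^{1/2}} \int \rho e^{2\varphi}.
\end{equation}
Now take $\rho = m$, and use $2 \varphi \le M$ and $M \le e^M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ext}]
Take $\rho = {\bf 1}_{|x|>R}(1+|x|)^{-1-\delta}$ in \eqref{e:rho}. Since $\varphi(x) = 0$ for $|x|>R$, the integral there equals $2\delta^{-1}(1+R)^{-\delta}$.
\end{proof}

\section{Estimates with monotone weights}\label{s:w}

Datchev and Shapiro derive their two bounds from an estimate for a class of monotone weights \cite[Theorem 3]{ds}. It remains to see that \eqref{e:rho} contains this estimate too. Let $w \colon \mathbb R \to [-1,1]$ be absolutely continuous, with
\begin{equation}\label{e:w}
 \frac{4|Vw|}{hE^{1/2}} \le w'.
\end{equation}
Then $w$ is nondecreasing. If $w(x)>0$, divide \eqref{e:w} by $|w|$ and integrate over $(x,\infty)$. If $w(x)<0$, do the same over $(-\infty,x)$. Because $|w| \le 1$, in either case we find $4\varphi(x) \le - \log|w(x)|$. Moreover $w'=0$ almost everywhere on $\{w=0\}$, so
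\[
 \int w' e^{2\varphi} \le \int_{\{w \ne 0\}} w' |w|^{-1/2} \le \int_{-1}^1 |s|^{-1/2}\,ds = 4.
\]
By \eqref{e:rho} with $\rho = w'$, for all $E,\ \varepsilon,\ h>0$ and all such $w$ we have
\[
 \|(w')^{1/2} (P - E-i\varepsilon)^{-1}(w')^{1/2}\|_{L^2 \to L^2} \le \frac 4 {hE^{1/2}}.
\]
This is \cite[Theorem 3]{ds}, with $4$ in place of $8$ and without the hypothesis $E \ge 2\varepsilon$.

\end{document}
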